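\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Eigenvalues of Hankel matrices]{Strong asymptotics for the individual eigenvalues of Hankel matrices and Toeplitz+Hankel pencils}
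\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-$n$ asymptotics, with relative error $o(1)$, of the individual eigenvalues of the $n\times n$ Hankel moment matrix of a weight $w$ on an interval $[a,b]\subset[0,\infty)$, and more generally of the zeros of the Toeplitz+Hankel determinant $\det(H_n[w]-\lambda T_n[\phi])$. The eigenvalues of Hankel matrices are the stated motivation of the Toeplitz+Hankel program of Gharakhloo and Its. The exponential rate of the $k$-th eigenvalue comes from an equilibrium problem on the union of the interval and the unit circle, and the prefactor is a ratio of geometric means of $w$ and $\phi$. In the bulk of the spectrum no smoothness of the symbols is needed. As an application, we obtain a single formula, built from two elliptic integrals, which holds uniformly for all $n$ eigenvalues of the Hilbert matrix.
\end{abstract}

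\maketitle

\begin{itemize}
\item[] \footnotesize\textbf{2020 Mathematics Subject Classification:} 15B05, 15A18, 30E15, 31A15, 47B35.
\item[] \textbf{Keywords:} Hankel matrices $\cdot$ Hilbert matrix $\cdot$ Toeplitz+Hankel determinants $\cdot$ eigenvalue asymptotics
\end{itemize}

\tableofcontents

\section{Introduction}

Hankel matrices of moments occur throughout approximation theory, the theory of orthogonal polynomials and random matrix theory. Their determinants are understood in great detail. Much less is known about their individual eigenvalues.

Let $I=[a,b]$ with $0\le a<b<\infty$. Let $w$ and $\phi$ be integrable and almost everywhere positive on $I$ and on the unit circle $\T$, respectively. The associated $n\times n$ Hankel and Toeplitz matrices are
\begin{equation}
H_n[w]:=\Big\{\int_I x^{j+k}w(x)\,dx\Big\}_{j,k=0}^{n-1},\qquad
T_n[\phi]:=\Big\{\int_\T z^{k-j}\phi(z)\frac{dz}{2\pi iz}\Big\}_{j,k=0}^{n-1},
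\end{equation}
and the Toeplitz+Hankel determinant is $D_n[\phi,w]:=\det(T_n[\phi]+H_n[w])$. A Hankel offset is absorbed by multiplying $w$ by a power of $x$. We denote the zeros of $\lambda\mapsto D_n[-\lambda\phi,w]$ by
\[
\lambda_0\ge\lambda_1\ge\dots\ge\lambda_{n-1}>0 .
\]
For $\phi\equiv1$ these are the eigenvalues of $H_n[w]$. If moreover $w\equiv1$ on $[0,1]$, they are the eigenvalues of the Hilbert matrix $\{1/(j+k+1)\}$.

Gharakhloo and Its \cite{GI1,GI2} developed a $4\times4$ Riemann--Hilbert formalism for Toeplitz+Hankel determinants with distinct symbols. Their original motivation was to find the Hankel counterpart of the results of Deift, Its and Krasovsky \cite{DIK} on individual eigenvalues of Toeplitz matrices in the bulk of the spectrum. This problem is left open in \cite[\S1.2.2]{GI2}, because the required factorization of the model problem is not available. Here we solve it, by a different route, for moments of positive weights on $I$. We first review what was known.

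\subsection{The two ends of the spectrum}
Szeg\H{o} \cite{Sz} and Widom and Wilf \cite{WW} found the asymptotics of the smallest eigenvalue; see \cite{CL} for weights on a half-line. For the Hilbert matrix,
\begin{equation}\label{WW}
\lambda_{n-1}\sim 2^{15/4}\pi^{3/2}\,n^{1/2}\,(1+\sqrt2)^{-4n}.
\end{equation}
Its largest eigenvalue is below $\pi$ by Hilbert's inequality, and de Bruijn and Wilf \cite{dBW} found the rate at which it tends to $\pi$. The eigenvalues of order one were counted by Widom. We will use his result, in the normalization of \cite{Fe}.

\begin{theorem}[{\cite[Theorem 4.3]{W1}, \cite[\S1.1]{Fe}}]\label{Widom}
For every $x>0$, the number of eigenvalues of the $n\times n$ Hilbert matrix that exceed $\pi/\cosh x$ is $(x/\pi^2+o(1))\log n$ as $n\to\infty$.
\end{theorem}

Determinants $\det(1-\beta H_n)$ at fixed $\beta$ are studied in \cite{FG,GK}. These results all concern a vanishing fraction of the spectrum.

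\subsection{The rest of the spectrum}
Typical eigenvalues are exponentially small or large in $n$. Beckermann and Townsend \cite{BT} bounded the ratios $\lambda_k/\lambda_0$ from above by Zolotarev numbers. For related pairs of $L^2$ norms, Finski \cite{Fi} described the limiting distribution of $n^{-1}\log\lambda_k$ by pluripotential theory. A result of that type determines an eigenvalue up to a factor $e^{o(n)}$. For the Toeplitz matrix of the indicator function of an arc, Slepian \cite{Sl} derived sharp formulas, using a commuting differential operator.

When $b<1$, the case $n=\infty$ concerns the singular numbers of a compact embedding of the Hardy space. It belongs to the theory of $n$-widths and of meromorphic approximation \cite{FM,Pa,BPS}, and we claim no novelty for that limiting case. To our knowledge, for $k$ proportional to $n$ no asymptotic formula for $\lambda_k$ was known, even for the Hilbert matrix.

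\subsection{Background}
Put $K_1=I$, $K_2=\T$, $w_1=w$ and $w_2=\phi/2\pi$. On the space $\Pi_n$ of polynomials of degree less than $n$, the quadratic forms of $H_n[w]$ and $T_n[\phi]$ are
\[
\|f\|_j^2:=\int_{K_j}|f|^2w_j\,|dz|,\qquad j=1,2 .
\]
Throughout, $m:=n-1-k$. If $\mathcal X_1,\mathcal X_2\subset\Pi_n$ are subspaces of codimension at most $k$ and $m$, respectively, the min--max principle gives
\begin{equation}\label{minmax}
\min_{0\ne f\in\mathcal X_2}\frac{\|f\|_1^2}{\|f\|_2^2}\le\lambda_k\le\max_{0\ne f\in\mathcal X_1}\frac{\|f\|_1^2}{\|f\|_2^2}.
\end{equation}
We define the two subspaces by vanishing conditions at the zeros of an approximate eigenfunction. Such a choice goes back to Fisher and Micchelli \cite{FM}. Our use of Szeg\H{o} functions of a multiply connected domain, and of the two boundary values on a slit, follows Widom \cite{W2}. Placing zeros at the quantiles of an equilibrium measure is a standard device, see Totik \cite{To}. We borrow the words global and local parametrix from the Deift--Zhou method, but only scalar jump problems occur.

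The letters $c,C$ denote positive constants independent of $n$ and $f$.

\section{Main Results}

For $0<t<1$ we look for positive measures $\sigma_1$ on $I$ and $\sigma_2$ on $\T$, with supports $S_1$ and $S_2$, a function $V$ and a real number $\tau=\tau(t)$ such that:
\begin{itemize}
\item \textbf{EQ1}\quad $\sigma_1$ and $\sigma_2$ have masses $t$ and $1-t$. With $\sigma=\sigma_1+\sigma_2$, the function $V(z)=\int\log|z-\ze|\,d\sigma(\ze)+\mathrm{const}$ is continuous in $\C$.
\item \textbf{EQ2}\quad $V\le0$ on $I$, and $V=0$ on $S_1$.
\item \textbf{EQ3}\quad $V\le\tau$ on $\T$, and $V=\tau$ on $S_2$.
\end{itemize}
We write $\ell_1=0$ and $\ell_2=\tau$. We call $t$ \emph{regular} if $1\notin I$ or $\tau(t)\ne0$. For regular $t$ the two supports are disjoint. In \S\ref{secEq} we prove:

\begin{proposition}\label{eq}
\begin{itemize}
\item[(a)] The problem \textbf{EQ1}--\textbf{EQ3} has a unique solution. The function $\tau$ is continuous and strictly increasing, and it is positive if $b\le1$. Thus every $t$ is regular, with at most one exception when $a\le1<b$.
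\item[(b)] For regular $t$,
\[
S_1=[a_t,b],\qquad S_2=\{e^{i\vt}:\theta\le\vt\le2\pi-\theta\},\quad 0\le\theta<\pi,
\]
where $a_t$ and $\theta$ are continuous in $t$. We have $a_t=a$ if $\tau\ge0$, $\theta=0$ if $\tau\le0$, and $V<\ell_j$ on $K_j\setminus S_j$.
\item[(c)] For regular $t$, let $\Omega$ be the ring domain on the Riemann sphere between $S_1$ and $S_2$. Let $u$ map it conformally onto $\{1<|u|<e^L\}$, with $|u|=1$ on $S_1$. Then $\tau'(t)=L=L(t)$.
\item[(d)] Suppose that $\theta>0$. Put $q=\sin(\theta/2)$, and let $Y(z)=\sqrt{(1-z)^2+4q^2z}/(1-z)$ be the branch off $S_2$ with $Y(0)=1$. Then $y(z):=z\int(z-\ze)^{-1}d\sigma(\ze)$ satisfies
\begin{equation}\label{curve}
y^2=\frac{(1-Y)^2}{4}\cdot\frac{Y(a)+1}{Y(a)-Y}\cdot\frac{Y(b)+1}{Y(b)-Y},
\end{equation}
where a fraction containing $Y(1)=\infty$ is replaced by $1$.
\end{itemize}
\end{proposition}

On each circle $|u|=\mathrm{const}$, $d\om:=|du|/(2\pi|u|)$ is a probability measure. Let $\om_j$ be its image on $S_j$, the two sides of a slit being added. Thus $\om_1-\om_2$ is the equilibrium charge of the condenser $(S_1,S_2)$. Define
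\begin{equation}
\cG(t):=\exp\Big(\int\log w\,d\om_1-\int\log\phi\,d\om_2\Big),\qquad
\kappa_m:=\frac{\sqrt{2\pi}}{m!}\Big(\frac{m+1/2}{e}\Big)^{m+1/2}.
\end{equation}
By Stirling's formula, $\kappa_m\to1$ as $m\to\infty$. To the $k$-th eigenvalue we attach
\begin{equation}
t=\frac{k+1/2}{n},\qquad \Lambda_k:=2\pi\,\cG(t)\,e^{-2n\tau(t)} .
\end{equation}
In \S\ref{secA} we prove:

\begin{theorem}\label{A}
Suppose that $\log w\in L^p(I)$ and $\log\phi\in L^p(\T)$ for some $p>2$. Let $n\to\infty$ and $k=k(n)$.
\begin{itemize}
\item[(a)] If $k/n$ tends to a regular point of $(0,1)$, then $\lambda_k=\Lambda_k(1+o(1))$.
\item[(b)] If $b<1$, the same formula holds when $k\to\infty$ and $k/n\to0$.
\item[(c)] If $k/n\to1$, and $\phi$ is continuous and positive at $-1$, then $\lambda_k=\kappa_m\Lambda_k(1+o(1))$.
\end{itemize}
\end{theorem}

Since the sequence $k(n)$ is arbitrary, (a) is uniform on compact sets of regular points. This includes the transitions at which a gap opens in $S_1$ or $S_2$. For $b<1$ and $\phi$ as in (c), the three parts give $\lambda_k\sim\kappa_m\Lambda_k$ as $k\to\infty$, uniformly in $n>k$.

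When $b=1$, the two supports collide as $t\to0$. In \S\ref{secB} we prove that the formula survives the collision after one modification.

\begin{theorem}\label{B}
Let $b=1$, and let
\[
w(x)=w_0(x)\prod_i|x-x_i|^{\alpha_i},\qquad \phi(z)=\phi_0(z)\prod_i|z-z_i|^{\beta_i}
\]
be finite products, with $x_i\in I\setminus\{1\}$, $z_i\in\T\setminus\{\pm1\}$ and $\alpha_i,\beta_i>-1$. Suppose that $\log w_0$ and $\log\phi_0$ are bounded, that $w_0$ is continuous at $1$, and that $\phi_0$ is continuous at $\pm1$. Then
\begin{equation}\label{Bformula}
\lambda_k=\frac{\pi\,\kappa_m\,\cG(t)}{\cosh(2n\tau(t))}\,(1+o(1))
\end{equation}
as $k\to\infty$, uniformly in $n>k$. If $w$ and $\phi$ are constant, then \eqref{Bformula} holds as $n\to\infty$, uniformly in $0\le k<n$.
\end{theorem}

The following two consequences are derived in \S\ref{secC}.

\begin{theorem}\label{Hilbert}
For $0\le k<n$, let $\theta_k\in(0,\pi)$ be the solution of
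\[
\frac n\pi\int_{\theta_k}^{\pi}\sqrt{1-\frac{\sin(\theta_k/2)}{\sin(\vt/2)}}\;d\vt=n-k-\frac12 .
\]
As $n\to\infty$, the eigenvalues of the $n\times n$ Hilbert matrix satisfy, uniformly in $0\le k<n$,
\begin{equation}\label{Hformula}
\boxed{\;\lambda_k=(1+o(1))\;\pi\,\kappa_{n-1-k}\;\operatorname{sech}\bigg(n\int_0^{\theta_k}\sqrt{\frac{\sin(\theta_k/2)}{\sin(\vt/2)}-1}\;d\vt\bigg).}
\end{equation}
\end{theorem}

\begin{corollary}\label{theta}
In the setting of Theorem \ref{A}(a), let $L$ be the modulus at the point $\lim k/n$. Then $\lambda_{k+l}/\Lambda_k\to e^{-2lL}$ for every $l\in\Z$, and, locally uniformly in $\ze\in\C\setminus\{0\}$,
\[
\frac{D_n[\ze\Lambda_k\phi,w]}{\ze^{\,n-k}\,D_n[\Lambda_k\phi,w]}\longrightarrow
\frac{\sum_{l\in\Z}e^{-l(l+1)L}\ze^l}{\sum_{l\in\Z}e^{-l(l+1)L}} .
\]
\end{corollary}

\begin{remark}
Expanding the two elliptic integrals in Theorem \ref{Hilbert} at $\theta_k=\pi$ gives, for fixed $m$,
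\[
\lambda_{n-1-m}\sim\frac{(2\pi)^{3/2}}{m!}\,(2^{9/2}n)^{m+1/2}\,(1+\sqrt2)^{-4n}.
\]
For $m=0$ this is \eqref{WW}, which is not used in our proofs.
\end{remark}

\begin{remark}
If $w$ is an even weight on $[-b,b]$, then $H_n[w]$ splits into two Hankel matrices with the weights $x^{\mp1/2}w(\sqrt x)$ on $[0,b^2]$, and our results apply to each of them. We do not treat other intervals with $0$ in their interior, for which a support can have two components. For $b>1$ we do not treat the non-regular point or the range $k=o(n)$. We obtain no rate for the error terms.
\end{remark}

\section{Proof of Proposition \ref{eq}}\label{secEq}

\subsection{Existence and uniqueness}
We use the following standard fact \cite[Chapter I, \S\S1, 4, 5]{ST}. Let $Q$ be continuous on $I\cup\T$, and let $V$ be the upper envelope of the subharmonic functions $v\le\log^+|z|+O(1)$ with $v\le Q$ on $I\cup\T$. Then $V$ is continuous, $V=\int\log|z-\ze|\,d\sigma(\ze)+\mathrm{const}$ for a probability measure $\sigma$ on $I\cup\T$, and $V=Q$ on $\supp\sigma$.

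Let $g_I$ be the Green function of $\C\setminus I$ with pole at infinity. For $\tau\in\R$ take $Q=\min(g_I,\tau+\log^+|z|)$, and put $t=\sigma(I)$. Then $V\le Q$ in all of $\C$. If hats refer to a second value $\hat\tau\le\tau$, the definition of the envelope gives
\begin{equation}\label{lip}
0\le V-\hat V\le\tau-\hat\tau .
\end{equation}
So $\sigma$ is weakly continuous in $\tau$, and since it has no atoms, $t$ is continuous in $\tau$. We have $t=0$ for $\tau\le-\log^+b$, and $t=1$ for $\tau\ge\max_\T g_I$.

Suppose that $0<t<1$. By the maximum principle, $V<g_I$ off $I$, and $V<\tau+\log^+|z|$ on $\supp\sigma\setminus\T$. Hence $V=Q$ on $\supp\sigma$ implies \textbf{EQ2} and \textbf{EQ3}.

For any two solutions of \textbf{EQ1}--\textbf{EQ3},
\begin{equation}\label{energy}
\frac1{2\pi}\int_\C|\nabla(V-\hat V)|^2=-\int(V-\hat V)\,d(\sigma-\hat\sigma)\le(\tau-\hat\tau)(t-\hat t).
\end{equation}
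Thus $t$ determines the solution, and $\tau\mapsto t$ is an increasing homeomorphism of an open interval onto $(0,1)$. This proves (a).

\subsection{The supports and the densities}
We start with an observation on the real line. Let $\varrho$ on $[X_0,X_2]$ and $\tilde\varrho$ on $[X_2,\infty)$ be nonzero positive measures with disjoint supports and total mass one. Suppose that $W(X)=\int\log|X-X'|\,d(\varrho+\tilde\varrho)(X')$ is continuous, and that it attains its maximum over $[X_0,X_2]$ at every point of $\supp\varrho$.

The function $W$ is strictly concave on intervals free of mass, and strictly decreasing to the left of all the mass. Hence $\supp\varrho=[X_0,X_1]$ for some $X_1$, and $W$ is below its maximum on $(X_1,X_2]$. As $W$ is constant on $[X_0,X_1]$, the sum of $\varrho$ and the balayage of $\tilde\varrho$ is the arcsine law of this interval. That is,
\begin{equation}\label{bal}
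\frac{d\varrho}{dX}=\frac{\beta(X)}{\pi\sqrt{(X-X_0)(X_1-X)}},\qquad
\beta(X)=1-\int\frac{\sqrt{(X'-X_0)(X'-X_1)}}{X'-X}\,d\tilde\varrho(X').
\end{equation}
The function $\beta$ is nonnegative, strictly decreasing and concave, and
\begin{equation}\label{beta}
(X_1-X)|\beta'|\le\beta,\qquad (X_1-X)|\beta''|\le2|\beta'| .
\end{equation}
If $X_1<X_2$, then $\beta(X_1)=0$, since otherwise $W'(X_1+0)=+\infty$.

Now let $t$ be regular and put $X(z)=(z+z^{-1})/2$. By uniqueness, $\sigma$ is invariant under conjugation, so
\[
2V(z)=\int\log|X(z)-X(\ze)|\,d\sigma(\ze)+\mathrm{const},\qquad z\in\T .
\]
The observation applies to the images of $\sigma_2$ and $\sigma_1$, with $[X_0,X_2]=[-1,1]$. It gives the form of $S_2$, with $X_1=\cos\theta$, and the strict inequality on $\T\setminus S_2$. Writing $\rho_j$ for the density of $\sigma_j$ with respect to arc length, we get
\begin{equation}\label{rho2}
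\rho_2(e^{i\vt})=\frac{\beta(\cos\vt)}{2\pi}\sqrt{\frac{1-\cos\vt}{\cos\theta-\cos\vt}} .
\end{equation}

If $\tau\le0$, the constant $\tau$ competes in the envelope, so $V\ge\tau$, with equality in the closed disc. In particular $\theta=0$. On $|z|\ge1$, $V$ is then a subharmonic function of $X\in\C$, with mass $1-t$ on $[-1,1]$ and mass $t$ on $X(S_1)$. The mirror image of the observation gives $S_1=[a_t,b]$, the strict inequality on $I\setminus S_1$, and a formula of type \eqref{bal} for $\rho_1$. For $\tau=0$ we have $V=0$ on $I$, so $a_t=a$.

If $\tau>0$, a small positive multiple of $g_I$ competes in the envelope. So $V$ vanishes on $I$ and is positive and harmonic around $I$. Apply the reflection principle and the inequalities of Hopf and Harnack in the Joukowski variable of $I$. They show that $S_1=I$ and that $t^{-1}\rho_1(x)\sqrt{(x-a)(b-x)}$ is positive and analytic on $I$, with bounds depending only on $\dist(S_1,S_2)$.

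In all cases $S_j=K_j\cap\{V=\ell_j\}$. By \eqref{lip} this set is upper semicontinuous in $t$, and as the support of $\sigma_j$ it is lower semicontinuous. This proves (b). The same argument shows that $\theta\to\pi$ as $t\to1$, because then $V\to g_I$, and $g_I|_\T$ has its only maximum at $-1$.

We record one more consequence. Regard the whole circle as an arc with both endpoints at $1$, and let $d$ be the distance along $S_j$ to the nearer endpoint. From \eqref{beta}, \eqref{rho2}, the identity $\cos\theta-\cos\vt=2\sin\frac{\vt-\theta}2\sin\frac{\vt+\theta}2$ and the two descriptions of $\rho_1$,
\begin{equation}\label{reg}
d\,|\rho_j'|+d^2|\rho_j''|\le C_0\,\rho_j .
\end{equation}
For $j=2$ the constant is absolute. For $j=1$ it stays bounded as long as $\dist(S_1,S_2)$ is bounded below.

\subsection{The derivative of $\tau$ and the formula for $y$}
Let $\hat t<t$ be close to a regular point, and write $L(\cdot,\cdot)$ for the modulus of the ring between two continua. By \eqref{lip}, $V-\hat V$ equals $0$ on $\hat S_1$ and $\tau-\hat\tau$ on $S_2$. Hence $\hat S_1\subset S_1$ and $S_2\subset\hat S_2$. We claim that
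\[
L(S_1,\hat S_2)\le\frac{\tau-\hat\tau}{t-\hat t}\le L(\hat S_1,S_2).
\]
The right inequality follows from \eqref{energy} and the Dirichlet principle. For the left one, $V-\hat V$ is harmonic between $S_1$ and $\hat S_2$, with flux $2\pi(t-\hat t)$. Its means over the two boundary circles of this ring therefore differ by $(t-\hat t)L(S_1,\hat S_2)$, and we apply \eqref{lip}. The modulus is continuous in the endpoints, so (c) follows.

For (d), note that $Y^2=1-q^2+q^2(1+z)^2/(1-z)^2$. So $Y$ maps the complement of $S_2$ in the sphere conformally onto the complement of $[-\cos\frac\theta2,\cos\frac\theta2]$. By \textbf{EQ2} and \textbf{EQ3}, the boundary values of $y$ are imaginary on $I$ and real on $S_2$. They are bounded on $S_2$ because $\beta(X_1)=0$. Since $y$ commutes with conjugation, $y^2$ has no jumps in the $Y$-plane. It is therefore rational in $Y$, with at most simple poles at $Y(a)$ and $Y(b)$.

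At $Y=-1$, that is at $z=\infty$, we have $y^2=1$. At $Y=1$, that is at $z=0$, it has a double zero if $a>0$. If $a=0$, it has a zero there and one pole fewer. This gives \eqref{curve}. \qed

\section{Proof of Theorem \ref{A}}\label{secA}

We pass to subsequences freely. In case (c) we may thus assume that $m$ is fixed or that $m\to\infty$. Put $k_1=k$ and $k_2=m$, so that $n\sigma_j$ has mass $k_j+\frac12$. In case (b), \eqref{bal} gives $\beta(X_1)=1-O(t)$, so $S_1=I$ and $S_2=\T$ for large $n$. Hence $L$ has a finite positive limit in cases (a) and (b). In case (c), $S_2$ shrinks to $-1$ and $L\to\infty$.

\subsection{Polynomials with zeros at the quantiles}\label{secQ}
Let $S\subset\C$ be an oriented arc of a circle or a line, running from $\alpha$ to $\alpha'$. We allow a whole circle, with $\alpha=\alpha'$. Subscripts $+$ and $-$ denote boundary values from the left and from the right. Let $\psi$ increase continuously along $S$ from $0$ to $l+\frac12$, where $l$ is an integer. Assume that $\psi'>0$ and
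\begin{equation}\label{psi}
d\,|\psi''|+d^2|\psi'''|\le C_0\,\psi' .
\end{equation}
For $z\notin S$ choose a branch of $\log(z-\ze)$ that is continuous in $\ze$ along $S$, and use it to define
\[
R(z)=(z-\alpha)^{1/2}(z-\alpha')^{1/2},\qquad
E(z)=(z-\alpha)^{-1/4}(z-\alpha')^{-1/4}\exp\int_S\log(z-\ze)\,d\psi(\ze).
\]
Neither function depends on the branch. With $\langle x\rangle=x-\lfloor x\rfloor-\frac12$, put
\[
\cB_\varsigma(z)=\exp\int_S\frac{\langle\psi(\ze)+\varsigma\rangle}{\ze-z}\,d\ze .
\]
Integration by parts in $\int_S\log(z-\ze)\,d\lfloor\psi+\varsigma\rfloor$ shows that
\begin{equation}\label{P01}
P_0:=E\,\cB_{1/4},\qquad P_1:=E\,R\,\cB_{3/4}
\end{equation}
are monic polynomials, of degrees $l$ and $l+1$. In particular $E_+/E_-$ is a constant multiple of $e^{-2\pi i\psi}$. To estimate $\cB_\varsigma$ we introduce
\[
\Delta(\ze)=\min\Big(1,\frac1{d(\ze)\psi'(\ze)}\Big),\qquad
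\cE(z)=\int_S\frac{\Delta(\ze)\,|d\ze|}{|\ze-z|+d(\ze)} .
\]

\begin{lemma}\label{saw}
The following estimates hold with constants depending only on $C_0$ and $c_0$.
\begin{itemize}
\item[(i)] If $z\notin S$ and $|\ze-z|\ge c_0\,d(\ze)$ for all $\ze\in S$, then $\cB_\varsigma(z)=e^{O(\cE(z))}$.
\item[(ii)] At an interior point $z$ of $S$ we have $|\cB_{\varsigma,+}(z)|\le Ce^{C\cE(z)}$. If $\Delta(z)<1$, then
\[
\cB_{\varsigma,+}(z)=\big(1-e^{2\pi i(\psi(z)+\varsigma)}\big)\,e^{O(\cE(z))}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be a subarc on which $d$ is comparable to the length $|J|$. By \eqref{psi}, the values of $\psi'$ on $J$ are comparable to each other. Let $\chi$ be supported in $J$, with $|\chi|+|J||\chi'|\le M$. Then
\begin{equation}\label{whitney}
\int_J\langle\psi+\varsigma\rangle\,\chi\,d\ze=O\Big(M\int_J\Delta\,|d\ze|\Big).
\end{equation}
Indeed, the integral is trivially $O(M|J|)$. It is also $O(M/\psi')$ by integration by parts, because $\langle x\rangle$ has a bounded primitive. Summing \eqref{whitney} over a Whitney partition of unity gives (i).

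In (ii) the same argument disposes of everything except one piece. Its cutoff $\chi$ equals $1$ within distance $d(z)/4$ of $z$ and vanishes beyond distance $d(z)/2$. On this piece put $x=\psi(\ze)+\varsigma$ and $x_0=\psi(z)+\varsigma$. By \eqref{psi},
\[
\frac{d\ze}{\ze-z}=\frac{dx}{x-x_0}+r(\ze)\,d\ze,\qquad |r|+d\,|r'|\le C/d .
\]
By \eqref{whitney}, the term with $r$ contributes $O(\Delta(z))$, and $\Delta(z)=O(\cE(z))$. The other term contributes
\[
i\pi\langle x_0\rangle+\mathrm{p.v.}\int\frac{\langle x\rangle\,\chi}{x-x_0}\,dx .
\]

If $\Delta(z)<1$, we replace $\chi$ by $1$ and integrate over $\R$. By integration by parts this costs $O(\Delta(z))$. The Fourier series of $\langle x\rangle$ shows that the principal value then equals $\log|2\sin\pi x_0|$, and $|2\sin\pi x_0|\,e^{i\pi\langle x_0\rangle}=1-e^{2\pi ix_0}$.

If $\Delta(z)=1$, the range of $x$ has bounded length. The principal value is then bounded above, because $(\langle x\rangle-\langle x_0\rangle)/(x-x_0)\le1$.
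\end{proof}

Part (i) applies, with an absolute $c_0$, to the points outside $S$ of the circle or line that carries $S$.

\subsection{The global parametrix}
Put $\gamma_j=\exp\int\log w_j\,d\om_j$, and normalize the two forms by
\begin{equation}\label{N}
N_j=N_j(f):=\frac{e^{-2n\ell_j}}{\gamma_j}\|f\|_j^2,\qquad N:=N_1+N_2,\qquad\text{so that}\qquad
\frac{\|f\|_1^2}{\|f\|_2^2}=\Lambda_k\frac{N_1}{N_2}.
\end{equation}
Let $h$ be the Poisson integral in $\Omega$ of the boundary values $\log(w_j/\gamma_j)$ on $S_j$. Its means over the two boundary circles agree, so it has a single-valued conjugate $\tilde h$. Define $\Phi$, analytic and zero-free in $\Omega\setminus\{\infty\}$, by
\begin{equation}\label{Phi}
|\Phi|^2=\frac1{2\pi}\Big|\frac{u'}u\Big|\,e^{2nV-h}.
\end{equation}
The flux of $\log|\Phi|$ around $S_1$ is $2\pi(k+\frac12)-\pi=2\pi k$. If $\infty\in\Omega$, then $|\Phi|\asymp|z|^{n-1}$ there. So $\Phi$ is single-valued, and
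\[
F:=f/\Phi
\]
is analytic in $\Omega$ for every $f\in\Pi_n$. On each side of $S_j$ that faces $\Omega$,
\begin{equation}\label{iso}
|F|^2d\om=e^{-2n\ell_j}\gamma_j^{-1}|f|^2w_j\,|dz| .
\end{equation}
The inverse map $z(u)$ is analytic across both boundary circles. By Jensen's inequality, $F$ therefore belongs to the Hardy space $H^2$ of the annulus.

Put $u_1=u$, $u_2=e^L/u$ and $r_j=\log|u_j|$, and write
\[
F=\sum_{l\in\Z}c_{j,l}\,u_j^l,\qquad M_j(s):=\int_{r_j=s}|F|^2d\om=\sum_l|c_{j,l}|^2e^{2ls}.
\]
The constant term $c_{1,0}=c_{2,0}$ is denoted by $F_0$. By \eqref{iso}, $M_j(0)\le2N_j$ and $M_j(L)\le2N_{3-j}$. Hence, for $J\ge0$,
\begin{equation}\label{tail}
\sum_{|l|>J}|c_{j,l}|^2e^{2ls}\le2N\,e^{-2(J+1)\min(s,L-s)} .
\end{equation}

\subsection{Local coordinates}
Fix $j$. Near $S_j$ we use the following M\"obius coordinate $\xi$.
\begin{itemize}
\item If $j=1$, let $\xi=1/(z+1)$.
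\item If $j=2$ in case (a) or (b), let $\xi=1/(z-x_*)$, where $x_*\ne1$ is an interior point of the limit of $S_1$.
\item If $j=2$ in case (c), let $\xi=i\delta^{-1}(z+1)/(z-1)$ with $\delta=\cot(\theta/2)$. Then $S_2$ becomes $[-1,1]$.
\end{itemize}
In the $\xi$-plane, $K_j$ lies on a fixed circle or line, and $S_j$ converges to an arc $S_\infty$, possibly a whole circle. The other support stays away from $S_\infty$, and either contains $\infty$ or tends to it. The subscript $\infty$ marks the objects attached to the limiting ring. For $0<s<\lim L$, let $D_s$ be the bounded Jordan domain enclosed by the curve $r_j=s$. We set $r_j=0$ on $D_s\setminus\Omega$.

\begin{lemma}\label{conv}
Along a subsequence the following statements hold.
\begin{itemize}
\item[(i)] $u_j\to u_\infty$ locally uniformly in the limiting ring, and with derivatives on the sides of $S_\infty$ that face this ring, away from the endpoints. The density of $\om_j$ is at most $Cd^{-1/2}$. If a slit $S_j$ closes up into a circle, the density of $\om$ on its inner side tends to zero.
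\item[(ii)] $\gamma_j$ has a positive finite limit. With $\tilde h$ suitably normalized, $h+i\tilde h$ converges locally uniformly in the limiting ring, and in measure on the sides of $S_\infty$ that face it.
\end{itemize}
\end{lemma}

\begin{proof}
The function $r_j$ is positive and harmonic in $\Omega$, vanishes on $S_j$ and has flux $2\pi$. The same is true of the Green function of $S_j$ with pole at $\xi=\infty$. So the ratio of the two functions takes the value $1$ on a fixed curve around $S_\infty$. By Harnack's inequality and the maximum principle, the ratio is bounded on and inside this curve.

Hence $\om_j$ is at most a constant times the equilibrium measure of $S_j$, whose density is $O(d^{-1/2})$. It also follows that the functions $r_j$ are equicontinuous, and that they tend to zero inside a closing slit. The same holds at the other support, unless it degenerates to a point. Every limit of $r_j$ is therefore $\log|u_\infty|$, and (i) follows by reflection.

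The functions $\log w_j\circ u_j^{-1}$ converge in $L^1$ of the unit circle. For continuous $\log w_j$ this follows from (i). The general case follows by approximation, since $\int|v|\,d\om_j\le C\|v\|_{L^p}$ for $p>2$. For $j=2$ in case (c), they converge uniformly to a constant.

This gives the convergence of $\gamma_j$ and of the Poisson integrals. Kolmogorov's weak-type inequality gives the convergence in measure of the conjugate functions. When $L\to\infty$, the data on the other circle contribute $o(1)$, because they have mean zero and bounded $L^1$ norm.
\end{proof}

The same proof shows that $\cG$ is continuous at regular points.

Let $\psi$ be the distribution function of $n\sigma_j$ in the $\xi$-plane. It satisfies \eqref{psi} by \eqref{reg}, so \S\ref{secQ} applies with $l=k_j$. Put $U(\xi)=\int\log|\xi-\xi'|\,d\psi(\xi')$, so that $|E|^2=e^{2U}/|R|$. In $D_s\cap\Omega$ define $G$ by
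\[
G^2=\frac R{2\pi}\,\frac{d\log u_j}{d\xi}\,e^{-h-i\tilde h}.
\]
The right-hand side has winding number zero, so $G$ is single-valued and has winding number zero. By Lemma \ref{conv} we may assume that $G\to G_\infty$.

There is a function $\mu$, analytic in $D_s$, with $|\mu|=e^{U-nV}|dz/d\xi|^{1/2}$. Its only possible zero is one of order $n-1$ at $z=\infty$. By \eqref{Phi} we can normalize it so that $\mu\Phi=EG$. Then $\tilde f:=\mu f$ is analytic in $D_s$, and
\begin{equation}\label{local}
F=\frac{\tilde f}{EG},\qquad
\frac{e^{-2n\ell_j}}{\gamma_j}|f|^2w_j\,|dz|=\Big|\frac{\tilde f}{E}\Big|^2e^{2n(V-\ell_j)}\frac{w_j}{\gamma_j|R|}\,|d\xi|\quad\text{on }K_j\cap D_s .
\end{equation}
On the sides of $S_j$ that face $\Omega$,
\begin{equation}\label{Gbdry}
d\om=|G|^2\frac{w_j}{\gamma_j|R|}\,|d\xi| .
\end{equation}

\begin{lemma}\label{semi}
Let $j=2$ in case (c). Then $n\delta^2\asymp m+\frac12$ and $\psi'\sim(m+\frac12)\frac2\pi\sqrt{1-\xi^2}$ uniformly on $(-1,1)$. Locally uniformly in $\xi\in\R$,
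\begin{equation}\label{gauss}
\frac{n(V-\tau)-U}{m+1/2}\longrightarrow-\xi^2+\tfrac12+\log2 .
\end{equation}
For each $\Xi>1$ there is $c>0$ such that, for large $n$, $\tau-V\ge c|z+1|^2$ on $\T\cap\{|\xi|\ge\Xi\}$.
\end{lemma}

\begin{proof}
In \eqref{bal} we have $\beta(X_1)=0$, and $\beta(X)/(X_1-X)$ tends to a positive constant uniformly on $[-1,X_1]$. Since $X+1=2\delta^2\xi^2/(1+\delta^2\xi^2)$, the first two claims follow. Thus $U/(m+\frac12)$ tends to the potential of the semicircle law. This potential equals $\xi^2-\frac12-\log2$ on $[-1,1]$ and is strictly smaller elsewhere on $\R$.

Up to a constant, $V-U/n=\int\log|z-\ze|\,d\sigma_1(\ze)+(1-t)\log|z-1|$. On $\T$ near $-1$ this is an even function of $\delta\xi$, analytic uniformly in $n$. So the left side of \eqref{gauss} has the form $a_n+b_n\xi^2+O(\delta^2)$ for bounded $\xi$. On $[-1,1]$ it equals $-U/(m+\frac12)$, and this determines the limits of $a_n$ and $b_n$.

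It follows that $\tau-V\ge c\delta^2$ at $|\xi|=\Xi$. The last claim holds because $\tau-V$ is a convex function of $X\in[X_1,1]$ that vanishes at $X_1$.
\end{proof}

Whenever $k_j\to\infty$, we have $\psi'\to\infty$ uniformly on compact subsets of the open arc $S_\infty$. This follows from Lemma \ref{semi} and the formulas for $\rho_j$ in \S\ref{secEq}. Using \eqref{psi} and dominated convergence, we conclude that in this case
\begin{equation}\label{osc}
e^{2\pi i\psi}\to0\ \text{weakly},\qquad \cE\to0\ \text{locally uniformly off the endpoints of }S_\infty .
\end{equation}

\begin{lemma}\label{gap}
Let $\cN$ be a fixed neighborhood of $S_\infty$ in the $\xi$-plane. If $k_j\to\infty$, then $K_j\setminus\cN$ contributes $o(N)$ to $N_j$, uniformly in $f\in\Pi_n$. If $j=2$ and $m$ is fixed, then $\{|\xi|\ge\Xi\}$ contributes at most $(Ce^{-c\Xi^2}+o(1))N$, where $c,C$ do not depend on $\Xi\ge2$.
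\end{lemma}

\begin{proof}
We may assume that $K_j\setminus\cN$ is not empty, and then $z=\infty$ lies in $\Omega$. We have $u'/u=\int(z-\ze)^{-1}d(\om_1-\om_2)(\ze)$. Where $r_1$ and $r_2$ are bounded below, $|h|\le C$ and $|F|^2\le CN$. At such points
\begin{equation}\label{point}
|f(z)|^2\le\frac{C\,N\,e^{2nV(z)}}{\dist(z,S_1\cup S_2)} .
\end{equation}
Near the other support, and behind it, we apply the maximum principle to $f$ inside a curve on which $r_{3-j}$ is a small constant. The functions $V$ are equicontinuous by \eqref{lip}. So for each $\ep>0$ we get $|f|^2\le C_\ep Ne^{2n(V+\ep)}$ on any part of $K_j$ at a fixed distance from $S_j$ in the $z$-plane. There $V\le\ell_j-c$, and the contribution is $O(e^{-cn}N)$.

It remains to consider, for $j=2$ in case (c), the points with $|\xi|\ge\Xi>1$ in a small fixed neighborhood of $z=-1$. There $\phi$ is bounded. By \eqref{point} and Lemma \ref{semi}, the contribution is at most $CN\int_{c\Xi\delta}^\infty e^{-cnx^2}dx/x$. Since $n\delta^2\asymp m+\frac12$, both claims follow.
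\end{proof}

\subsection{A lower bound for the norms}
On a slit, the inequality $M_j(0)\le2N_j$ loses a factor $2$. The factor is recovered on the low Fourier modes.

\begin{proposition}\label{low}
If $k_j\to\infty$ and $J$ is fixed, then $\sum_{|l|\le J}|c_{j,l}|^2\le(1+o(1))N_j$, uniformly in $f\in\Pi_n$.
\end{proposition}

\begin{proof}
If $S_j$ is a whole circle, only one of its sides faces $\Omega$, and \eqref{iso} suffices. Otherwise let $\om^\pm$ be the densities of $\om$ on the two sides, and let $\eta=\sum_{|l|\le J}\eta_lu_j^l$. We write $\int_{r_j=0}F\bar\eta\,d\om$ as a single integral of $f$ over $S_j$. By \eqref{iso} and the Cauchy--Schwarz inequality,
\[
\Big|\int F\bar\eta\,d\om\Big|^2\le N_j\bigg(\sum_l|\eta_l|^2+2\operatorname{Re}\int_{S_j}\eta_+\bar\eta_-\sqrt{\om^+\om^-}\;e^{i\arg(\Phi_+/\Phi_-)}\,|d\xi|\bigg).
\]
Here $\Phi_+/\Phi_-=\mathrm{const}\cdot e^{-2\pi i\psi}G_+/G_-$. By Lemma \ref{conv}, the factor multiplying $e^{-2\pi i\psi}$ in the last integral converges in $L^1$; the limit is zero if the slit closes up. By \eqref{osc} the integral tends to zero. The convergence is uniform on the unit sphere of the finite-dimensional space of the $\eta$, and taking the supremum over this sphere gives the claim.
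\end{proof}

\subsection{The local parametrix and an upper bound for the norms}

\begin{proposition}\label{up}
Let $k_j\to\infty$, $0<s<\lim L$ and $\ep>0$. For large $n$ there is a subspace of $\Pi_n$ of codimension at most $k_j$ on which $N_j\le M_j(s)+\ep N$.
\end{proposition}

\begin{proof}
We construct a function $\Psi$ that is analytic in $\overline{D_s}$ and close to $EG$ on $\partial D_s$. We have $\cE\le C\log(2+1/|R|)$ in $D_s$. By Lemma \ref{saw} we can therefore fix an integer $\nu\ge1$ such that
\begin{equation}\label{dom}
|R|^{4\nu-1}|\cB_\varsigma|^2\le C\quad\text{on }K_j\cap D_s .
\end{equation}

\emph{Step 1: smoothing $G_\infty$.}
Fix $s<s_0<\lim L$, and consider $R_\infty^{2\nu+2}/G_\infty$ as a function of $u_\infty$ in $1<|u_\infty|<e^{s_0}$. Split the Laurent series of its logarithm. This writes it as the product of a power of $u_\infty$, a function analytic and zero-free in $|u_\infty|<e^{s_0}$, and an outer function in $|u_\infty|>1$. The outer factor is in $H^2$ by \eqref{Gbdry}, because $w_j$ is integrable.

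By Beurling's theorem there is a function $\mathcal L$, analytic in $0<|u_\infty|<e^{s_0}$, such that $A:=R_\infty^2\,\mathcal L(u_\infty)$ and $Z:=R_\infty^{2\nu}A/G_\infty$ satisfy
\begin{equation}\label{Z}
|Z-1|<\ep\ \text{ on }|u_\infty|=e^s,\qquad \int_{|u_\infty|=1}|Z-1|^2d\om<\ep^2 .
\end{equation}
If $S_\infty$ is a whole circle, we set $A=0$ inside it. In both cases
\[
A=A_0+A_1R_\infty,
\]
where $A_0$ and $A_1$ are analytic on the closure of a smoothly bounded neighborhood $\cN\Subset D_s$ of $S_\infty$. For a slit, this holds because $u_\infty$ continues by reflection to the two-sheeted cover on which $R_\infty$ is single-valued. For a circle, $R_\infty=\pm(\xi-\alpha)$ outside and inside, and we take $A_1=\frac12(\xi-\alpha)\mathcal L(u_\infty)$ and $A_0=(\xi-\alpha)A_1$.

\emph{Step 2: the parametrix.}
By \eqref{P01}, \eqref{osc} and Lemma \ref{saw}, $P_1/P_0\to R_\infty$ uniformly near $\partial\cN$. Let $e_n$ be the Cauchy integral of $A_1(R_\infty-P_1/P_0)$ over the positively oriented boundary $\partial\cN$. Then $e_n\to0$ uniformly off $\partial\cN$. The function
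\[
\Psi:=\begin{cases}R^{2\nu}\big((A_0+e_n)P_0+A_1P_1\big)&\text{in }\cN,\\[2pt]
R^{2\nu}(A+e_n)P_0&\text{in }\overline{D_s}\setminus\overline{\cN}\end{cases}
\]
has no jump on $\partial\cN$, so it is analytic in $\overline{D_s}$. By \eqref{Z}, $|\Psi/(EG)-1|<2\ep$ on $\partial D_s$ for large $n$. The winding number of $EG$ is $k_j$, so for small $\ep$ the function $\Psi$ has exactly $k_j$ zeros in $D_s$.

Our subspace consists of the $f$ for which $\eta:=\tilde f/\Psi$ is analytic in $D_s$. Its codimension is at most $k_j$. On it, by \eqref{local},
\begin{equation}\label{eta}
\int_{\partial D_s}|\eta|^2d\om\le(1+C\ep)M_j(s).
\end{equation}

\emph{Step 3: the size of $\Psi$ on $K_j$.}
On $K_j\cap\cN$ consider the measures
\[
d\varpi_n=\Big|\frac\Psi E\Big|^2e^{2n(V-\ell_j)}\frac{w_j}{\gamma_j|R|}\,|d\xi| .
\]
By \eqref{dom}, their densities are dominated by a fixed integrable function. Off $S_\infty$ the densities tend to zero, because of the exponential factor. At interior points of $S_\infty$, Lemma \ref{saw}(ii) gives $\cB_{1/4,+}=1-ie^{2\pi i\psi}+o(1)$ and $\cB_{3/4,+}=1+ie^{2\pi i\psi}+o(1)$. Therefore
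\[
\Psi/E_+=R_\infty^{2\nu}\big(A_+-ie^{2\pi i\psi}A_-\big)+o(1).
\]
By \eqref{osc} and \eqref{Gbdry}, $\varpi_n$ converges weakly to the image on $S_\infty$ of $|Z|^2d\om$. By \eqref{Z}, this limit differs from the limit of $\om_j$ by at most $3\ep$ in total variation.

\emph{Step 4: conclusion.}
The analytic functions with $\int_{\partial D_s}|\eta|^2d\om\le1$ are bounded and equicontinuous on $\overline\cN$, uniformly in $n$. So Step 3 gives, for large $n$,
\[
\int|\eta|^2d\varpi_n\le\int|\eta|^2d\om_j+C\ep\int_{\partial D_s}|\eta|^2d\om ,
\]
with $C$ independent of $\ep$. The function $s-r_j$ is the Green potential of $\om_j$ in $D_s$, and $|\eta|^2$ is subharmonic. Green's formula thus yields
\[
\int|\eta|^2d\om_j\le\int_{\partial D_s}|\eta|^2d\om .
\]
By \eqref{local} and Lemma \ref{gap}, $N_j=\int|\eta|^2d\varpi_n+o(N)$. With \eqref{eta} we get $N_j\le(1+C\ep)M_j(s)+o(N)$. Since $M_j(s)\le2N$ and $\ep$ is arbitrary, the proposition follows.
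\end{proof}

\subsection{The smallest eigenvalues}

\begin{proposition}\label{herm}
If $m$ is fixed, then $|F_0|^2\le\kappa_mN_2+o(N)$ uniformly on $\Pi_n$, and $\kappa_mN_2\le|F_0|^2+o(N)$ uniformly on a subspace of codimension at most $m$.
\end{proposition}

\begin{proof}
Take $j=2$ and any sequence of polynomials with $N=1$. Locally uniformly off $[-1,1]$, $|EG|^2$ converges to a function that behaves like $|\xi|^{2m}/2\pi$ at infinity. Also $|F|\le C$ where $r_1,r_2\ge1$.

By \eqref{local} and the maximum principle, a subsequence of $\tilde f$ converges locally uniformly in $\C$ to a polynomial $p$ of degree at most $m$. Its coefficient $p_m$ of $\xi^m$ satisfies $2\pi|p_m|^2=\lim|F_0|^2$. By \eqref{local}, \eqref{gauss} and Lemma \ref{gap},
\[
N_2\longrightarrow2^{2m+1}e^{m+1/2}\int_\R|p|^2e^{-(2m+1)\xi^2}d\xi .
\]
The monic orthogonal polynomial of degree $m$ for the weight $e^{-(2m+1)\xi^2}$ has squared norm $\sqrt{2\pi}\,m!\,(4m+2)^{-m-1/2}$. So the limit is at least $2\pi|p_m|^2/\kappa_m$, with equality if $p$ is a multiple of this Hermite polynomial. The latter is the case if $f$ is required to vanish at its $m$ zeros.
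\end{proof}

\subsection{Asymptotics of $\lambda_k$}
In cases (a) and (b) take $s=\frac12\lim L$. The sum $\sum_{|l|\le J}|c_{j,l}|^2e^{2lr}$ is convex in $r\in[0,L]$. By Proposition \ref{low}, its values at the two ends are at most $(1+o(1))N_j$ and $(1+o(1))N_{3-j}$. Adding \eqref{tail} with $J$ large, we get $M_j(s)\le(\frac12+\ep)N$ for all $f\in\Pi_n$ and large $n$.

On the subspace of Proposition \ref{up} we then have $N_j\le(\frac12+2\ep)N$, that is, $N_j\le(1+O(\ep))N_{3-j}$. Using this for $j=1$ and $j=2$ in \eqref{minmax} and \eqref{N}, we obtain $\lambda_k/\Lambda_k\to1$.

In case (c), \eqref{tail} with $J=0$ gives $M_j(s)\le|F_0|^2+\ep N$ for a large fixed $s$ and all large $n$. Put $N_1^*=N_1$ and $N_2^*=\kappa_mN_2$. By Propositions \ref{low}, \ref{up} and \ref{herm}, whether $m$ is fixed or tends to infinity,
\[
N_j^*\le|F_0|^2+C\ep N\le N_{3-j}^*+2C\ep N
\]
on a subspace of codimension at most $k_j$. Now \eqref{minmax} and \eqref{N} give $\lambda_k/(\kappa_m\Lambda_k)\to1$. This finishes the proof of Theorem \ref{A}. \qed

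\section{Proof of Theorem \ref{B}}\label{secB}

If $t$ has a positive limit, \eqref{Bformula} is contained in Theorem \ref{A}. So we assume that $t\to0$. Then $\kappa_m\to1$, and $\sigma$ tends to the uniform measure on $\T$. Since $V(1)=0<\tau$, we have $q=\sin(\theta/2)>0$ and $q\to0$. Until \S\ref{secW} we take $w\equiv1$ and $\phi\equiv1$.

\subsection{The equilibrium measure for small $t$}\label{secS}
Write $Y_a=Y(a)$, so that $1\le Y_a=1+O(q^2)$. By \eqref{curve},
\begin{equation}\label{y}
y=y(Y)=\sqrt{\frac{1-Y}2}\;\sqrt{\frac{(1-Y)(Y_a+1)}{2(Y_a-Y)}} .
\end{equation}
On $\T$ we have $Y^2=1-q^2/\sin^2(\vt/2)$. Let $Y_+\in[0,1)$ be the value of $Y$ on the inner side of $S_2$. From the definition of $y$,
\begin{equation}\label{dens}
\rho_1=\frac{|y|}{\pi x},\qquad\rho_2=\frac{y(-Y_+)-y(Y_+)}{2\pi},\qquad
\tau-V(e^{i\vt})=\int_\vt^\theta|\operatorname{Im}y(e^{i\vt'})|\,d\vt'\quad(0\le\vt\le\theta).
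\end{equation}

On $\T\setminus S_2$, $Y$ is imaginary. There the second factor in \eqref{y} is $1+O(q^2)$, and the imaginary part of the first factor is $\pm\frac12\sqrt{q/\sin(\vt/2)-1}$. Hence
\begin{equation}\label{s1}
2\tau\sim\pi q,\qquad\tau-V\ge cq\quad\text{on }\T\cap\{|z-1|\le q\}.
\end{equation}
For $-1\le Y\le1$, the second factor is nonincreasing, and it is bounded below for $Y\le0$. Hence
\begin{equation}\label{s2}
\rho_2\ge cY_+\ge c\sqrt{d/(d+q)} .
\end{equation}
On $I$ we have $Y=\sqrt{1+4q^2x/(1-x)^2}$ and
\[
\rho_1=\frac{(Y-1)\sqrt{Y_a+1}}{2\pi x\sqrt{Y-Y_a}}\ge\frac{\sqrt{Y-1}}{\sqrt2\,\pi x}.
\]
For large $\Xi$, this density is $(1+O(1/\Xi))\,q/(\pi(1-x))$ on $\Xi q\le1-x\le1/\Xi$. For fixed $\Xi$, the rest of $I$ has mass $O(q)$. Hence
\begin{equation}\label{s3}
t\sim\frac q\pi\log\frac1q,\qquad(1-x)\rho_1(x)\ge cq\quad\text{on }(a,1-q].
\end{equation}

Finally, in the $Y$-plane $\Omega$ is the complement of $[-\cos\frac\theta2,\cos\frac\theta2]\cup[Y_a,\infty]$. The gap between these slits closes, so $L\to0$. The outer side of $S_2$ corresponds to $[-\cos\frac\theta2,0]$, which stays away from the other slit. Since $0\le\log|u|\le L$, its $\om$-measure is $O(L)$. By Proposition \ref{eq}(c),
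\begin{equation}\label{shift}
\text{a bounded change of }k\text{ changes }n\tau\text{ by }o(1).
\end{equation}

\subsection{The upper bound when $n\tau\to\infty$}
We modify the function $h$ in \eqref{Phi} so that $\Phi$ can be reflected across $I$. Normalize $u$ by $u(\bar z)=\overline{u(z)}$. Then $u$ and $1/u$ correspond to the two sides of a point of $I$.

Let $g(z,\ze)$ be the Green function of the complement of $S_2$, and put $h_1=\frac12g(\cdot,a)+\frac12g(\cdot,1)\ge0$. The Green potential of $\om_1$ is $L-\log|u|$, so $\int h_1\,d\om_1=L$.

Fix $\ep\in(0,1)$. Let $h_2$ be the bounded harmonic function in $\Omega$ that equals $0$ on $I$, $b_n+\log(1-\ep)$ on the inner side of $S_2$, and $b_n+\log\ep$ on the outer side. The constant $b_n$ is chosen so that the mean of $h_2$ over $|u|=e^L$ is $L$. By \S\ref{secS}, $b_n\to-\log(1-\ep)$.

The function $h=h_1+h_2$ has equal means on the two circles, so \eqref{Phi} again defines a single-valued $\Phi$. With $F=f/\Phi$ and $\delta_n:=e^{b_n-2n\tau}\to0$,
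\begin{equation}\label{u1}
\int_{|u|=1}|F|^2d\om=2\int_I|f|^2e^{h_1}dx\ge2\|f\|_1^2,\qquad
\int_{|u|=e^L}|F|^2d\om=\delta_n\int_{S_2}|f|^2|dz|\le2\pi\delta_n\|f\|_2^2 .
\end{equation}

Near $I$, the function $(u'/u)^2$ is single-valued and zero-free, with simple poles at $a$ and $1$. So $|u'/u|\,e^{-h_1}$ is the modulus of a function of $z$ that is analytic and zero-free near $I$. The function $2nV-h_2$ vanishes on $|u|=1$, so it extends oddly under $u\mapsto1/\bar u$. Both functions are invariant under conjugation. Therefore $\Phi$ continues across $|u|=1$ without zeros, and
\[
\Theta(u):=\frac{\Phi(1/u)}{\Phi(u)}\qquad\text{satisfies}\qquad|\Theta|=e^{h_2-2nV}.
\]

Thus $\Theta$ extends to a bounded analytic function in $\Omega$, with $|\Theta|=1$ on $|u|=1$ and $|\Theta|\le\delta_n$ on $|u|=e^L$. By Hopf's lemma, its argument has a nonvanishing derivative on $|u|=1$. The flux of $2nV-h_2$ there is $2\pi(2k+1)-2\pi=4\pi k$, and $\Theta(\pm1)=1$. So $1+\Theta$ has exactly $2k$ zeros in $1\le|u|<e^L$. They are simple and lie on the unit circle, over $k$ interior points of $I$.

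Let $f$ vanish at these $k$ points. Then $\eta:=F/(1+\Theta)=f/(\Phi(u)+\Phi(1/u))$ is analytic across $|u|=1$, and $\eta(1/u)=\eta(u)$. Put $M=\int_{|u|=e^L}|\eta|^2d\om$. By the symmetry of $\eta$, and by moving the contour,
\[
\int_{|u|=1}|\eta|^2d\om\le M,\qquad
\Big|\int_{|u|=1}\Theta|\eta|^2d\om\Big|=\Big|\int_{|u|=e^L}\Theta(u)\,\eta(u)\,\overline{\eta(\bar u)}\,d\om\Big|\le\delta_nM .
\]
On the unit circle $|1+\Theta|^2=2+2\operatorname{Re}\Theta$. So \eqref{u1} gives
\[
\|f\|_1^2\le(1+\delta_n)M\le\frac{1+\delta_n}{(1-\delta_n)^2}\,2\pi\delta_n\|f\|_2^2 .
\]
Since $\ep$ is arbitrary, \eqref{minmax} yields $\lambda_k\le(1+o(1))\,2\pi e^{-2n\tau}$.

\subsection{The lower bound when $n\tau\to\infty$}
By \eqref{s1} and \eqref{s3}, $nq\to\infty$ and $k\to\infty$. We apply \S\ref{secQ} in the $z$-plane to $n\sigma_2$, with $S_2$ oriented counter-clockwise. Then $R^2=(1-z)^2+4q^2z$, with $R>0$ on $I$ and $R_+=(1-z)Y_+$ on $S_2$. Let $d(z)$ denote the distance to the nearer endpoint of $S_2$ also for $z\in\T\setminus S_2$.

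If $d(\ze)=qv$, then \eqref{s2} gives $\Delta(\ze)\le\min\big(1,C(nq)^{-1}v^{-3/2}(1+v)^{1/2}\big)$. For $z\in I$ we have $|\ze-z|\ge\frac12|\ze-1|\ge c(d(\ze)+q)$. For $z\in\T$ we have $|\ze-z|+d(\ze)\ge c(d(z)+d(\ze))$. It follows that
\begin{equation}\label{E5}
\cE\to0\ \text{ uniformly on }I\cup\{z\in\T:d(z)\ge q\},\qquad\cE\le C\log(2+q/d)\ \text{ on }\T .
\end{equation}

Fix a large integer $\nu$, put $x_0=1-q/4$, and define
\[
P=\tfrac12\big(P_1+(1-z)P_0\big),\qquad Q=(1-z)^2-4q^2z,\qquad
W=\Big|\frac PE\Big|^2\frac{|R|^{4\nu-1}}{|Q|^{2\nu}\,|z-x_0|}.
\]
We estimate $W$ by means of \eqref{P01}, \eqref{E5} and Lemma \ref{saw}. Note that $|Q|\le|R|^2$ on $I$ and $|Q|\ge|R|^2$ on $\T$.
\begin{itemize}
\item On $I$ we have $P/E=\frac12(R+1-z)(1+o(1))$ and $R\ge q$. Moreover $(R+1-z)^2/(4R)\ge\max(1-z,R/4)\ge|z-x_0|$. So $W\ge1-o(1)$ on $I$.
\item On $\T$ we have $|R|^2\asymp d(d+q)$, $|Q|\asymp(d+q)^2$, $|z-x_0|\asymp d+q$ and $|P/E|\le C(d+q)(1+q/d)^C$. So $W\le C$ on $\T$, if $\nu$ is large enough.
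\item On $\T\cap\{|z-1|\ge\Xi q\}$, with $\Xi\ge4$, we have $\cB_{1/4,+}+\cB_{3/4,+}=2+o(1)$ and $Y_+=1+O(\Xi^{-2})$. So $W\le1+C/\Xi+o(1)$ there.
\end{itemize}

Consider the polynomials $f=PR^{2\nu}p$ with $\deg p\le k-2\nu-1$. They form a subspace of $\Pi_n$ of dimension $k-2\nu$. The function
\[
F=p\,Q^\nu\,(z-x_0)^{1/2}\exp\Big(-n\int\log(z-x)\,d\sigma_1(x)\Big)
\]
is single-valued, bounded and analytic off $I$, and it vanishes at infinity. For a constant $C_n>0$ independent of $p$,
\begin{equation}\label{l1}
|f|^2=C_n\,|F|^2\,W\,e^{2nV}.
\end{equation}
On $I$ we have $F_-=e^{i\chi}F_+$ with a real function $\chi$, independent of $p$, and $|\chi'|=2\pi n\rho_1$ on $(a,1-q)$. Cauchy's formula reads
\[
F=\mathcal CF_+,\qquad\mathcal Cv(z):=\frac1{2\pi i}\int_I\frac{(1-e^{i\chi(x)})\,v(x)}{x-z}\,dx .
\]
Let $J\subset I$ and expand in powers of $1/z$. This shows that the squared norm of $\mathcal C:L^2(J)\to L^2(\T,|dz|)$ is $1/2\pi$ times the norm of the infinite Hankel matrix of the weight $2-2\cos\chi$ on $J$. By Hilbert's inequality it is at most $2$.

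For $J=[a,1-q]$ we can do better. The function $(1-x)\rho_1$ is algebraic of bounded degree, so it has a bounded number of intervals of monotonicity. By \eqref{s3}, its reciprocal has supremum and variation $O(1/q)$ on $J$. The function $x^l(1-x)$ has supremum and variation at most $2/(l+1)$. Integration by parts gives
\[
\Big|\int_Jx^l\cos\chi\,dx\Big|\le\frac C{nq\,(l+1)},\qquad l\ge0 .
\]
By Hilbert's inequality again, the squared norm of $\mathcal C$ on $L^2(J)$ is at most $1+C/(nq)$.

Let $\|F_+\|$ be the norm in $L^2(I)$, and fix $\ep>0$. We split $\int_\T|F|^2We^{2n(V-\tau)}|dz|$ into three parts.
\begin{itemize}
\item The arc $|z-1|\le q$ contributes at most $Ce^{-cnq}\|F_+\|^2$, by \eqref{s1}.
\item On $|z-1|\ge\Xi q$, the Cauchy integral over $[1-q,1]$ is at most $C\sqrt q\,\|F_+\|/|z-1|$. Together with the bound for $J$, this part contributes at most $(1+C\Xi^{-1/2}+o(1))\|F_+\|^2$. We fix $\Xi$ so that $C\Xi^{-1/2}<\ep$.
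\item The part $q\le|z-1|\le\Xi q$ is a nonnegative quadratic form in $F_+\in L^2(I)$. Its trace is at most $C\iint|x-z|^{-2}dx\,|dz|\le C\log\Xi$. So it is at most $\ep\|F_+\|^2$ on a subspace whose codimension is bounded independently of $n$.
\end{itemize}
Combining these bounds with \eqref{l1} and $W\ge1-o(1)$ on $I$, we get $2\pi\|f\|_2^2\le(1+3\ep)e^{2n\tau}\|f\|_1^2$ for large $n$, on a subspace of dimension at least $k+1-C_\ep$. Hence $\lambda_{k-C_\ep}\ge2\pi e^{-2n\tau}/(1+3\ep)$. We apply this with $k+C_\ep$ in place of $k$ and use \eqref{shift}. The result is $\lambda_k\ge(1-o(1))\,2\pi e^{-2n\tau}$.

Together with the upper bound, this proves \eqref{Bformula} for constant symbols when $n\tau\to\infty$.

\subsection{Bounded $n\tau$}
Suppose that $2n\tau\to x\in[0,\infty)$. From \eqref{s1}, \eqref{s3} and $t\ge1/(2n)$ we get $\log(1/q)\sim\log n$, and then $k/\log n\to x/\pi^2$.

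The Hilbert matrix minus our matrix is the Hankel matrix of the weight $1$ on $[0,a]$. It is positive semidefinite and has bounded trace. By Weyl's inequalities, Theorem \ref{Widom} therefore holds for our matrix as well, and $\lambda_0\le\pi$. Hence $\lambda_k\to\pi/\cosh x$. This completes the proof for constant symbols, including the case of bounded $k$.

\subsection{General symbols}\label{secW}
Let $k\to\infty$ and $t\to0$. We may assume that $w(1)=\phi(1)=1$. Since $0\le\log|u|\le L$, the density of $\om_j$ outside any fixed neighborhood of $z=1$ is $O(Ld^{-1/2})$. As $L\to0$, we get $\cG(t)\to1$.

Let $r_0=\mathrm{const}\cdot\prod(z-z_i)^\nu/\prod(z-x_i)^\nu$, with $\nu$ a large integer and $r_0(1)=1$. Then $w/|r_0|^2$ is bounded above on $I$, $\phi/|r_0|^2$ is bounded below on $\T$, and both tend to $1$ at $z=1$. So some positive continuous function on $I\cup\T$ lies above the first on $I$ and below the second on $\T$. By the Hartogs--Rosenthal theorem, its square root is a uniform limit of rational functions. For each $\ep>0$ we thus find a rational function $r$ with
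\[
w\le(1+\ep)|r|^2\ \text{ on }I,\qquad|r|^2\le\phi\ \text{ on }\T .
\]

The $f\in\Pi_n$ with $rf\in\Pi_n$ form a subspace of codimension at most $C_\ep$. Let $\lambda_k^0$ be the eigenvalues for $w\equiv\phi\equiv1$. The min--max principle gives $\lambda_{k+C_\ep}\le(1+\ep)\lambda_k^0$. The same construction for $1/w$ and $1/\phi$ gives $\lambda^0_{k+C_\ep}\le(1+\ep)\lambda_k$. By \eqref{shift} and the result for constant symbols, $\lambda_k\sim\lambda_k^0$. This finishes the proof of Theorem \ref{B}. \qed

\section{Proofs of Theorem \ref{Hilbert} and Corollary \ref{theta}}\label{secC}

For $I=[0,1]$ we have $\tau>0$ and $\theta>0$ for every $t\in(0,1)$. Formula \eqref{curve} reads $y^2=(1-Y)/2$, and the identities \eqref{dens}, which do not require $t$ to be small, become
\[
\rho_2=\frac1{2\pi}\sqrt{1-\frac q{\sin(\vt/2)}},\qquad
2\tau=\int_0^\theta\sqrt{\frac q{\sin(\vt/2)}-1}\;d\vt .
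\]
The condition that $n\sigma_2$ has mass $n-k-\frac12$ is the equation for $\theta_k$. Its left side decreases strictly from $n$ to $0$, so the solution is unique. Since $\cG\equiv1$, \eqref{Hformula} is the last statement of Theorem \ref{B}. \qed

\medskip

We turn to Corollary \ref{theta}. The limit $\lambda_{k+l}/\Lambda_k\to e^{-2lL}$ follows from Theorem \ref{A}(a), Proposition \ref{eq}(c) and the continuity of $\cG$. The same facts show that $\lambda_{k+l}/\Lambda_k$ and $\Lambda_k/\lambda_{k-l}$ are at most $Ce^{-cl}$ for $0\le l\le\ep n$, if $\ep$ is small. By the monotonicity of the eigenvalues, this bound holds for all $l\ge0$ with a smaller $c$.

Since $D_n[\lambda\phi,w]=\det T_n[\phi]\prod_i(\lambda+\lambda_i)$, the ratio in the corollary equals $p_n(\ze)/p_n(1)$, where
\[
p_n(\ze)=\prod_{i<k}\Big(1+\frac{\ze\Lambda_k}{\lambda_i}\Big)\prod_{i\ge k}\Big(1+\frac{\lambda_i}{\ze\Lambda_k}\Big)
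\longrightarrow\prod_{l\ge1}\big(1+\ze e^{-2lL}\big)\big(1+\ze^{-1}e^{-2(l-1)L}\big)
\]
by dominated convergence. Jacobi's triple product identity completes the proof. \qed

\end{document}
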